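\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\DeclareMathOperator{\PG}{PG}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}

\title{A short proof of De Boeck's theorem on Erd\H{o}s-Ko-Rado sets in $2-(v,k,1)$ designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A family of blocks of a design is an Erd\H{o}s-Ko-Rado set if any two of its members meet. De Boeck proved that in a $2-(v,k,1)$ design with $k\geq4$ and replication number $r\geq k^{2}-3k+\frac{3}{4}\sqrt{k}+2$ such a set has at most $r$ blocks, and that only point-pencils attain this size unless $r=k^{2}-k+1$ or $(r,k)=(8,4)$. We give a self-contained proof by double counting, of little more than a page. It needs only $r\geq k^{2}-3k+4$, and it also removes the exception $(r,k)=(8,4)$.
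\end{abstract}

\section{Introduction}

\subsection{Block designs}

\begin{definition}
  Let $v>k\geq2$. A \emph{$2-(v,k,1)$ design} consists of a set $\cP$ of $v$ \emph{points} and a family of $k$-subsets of $\cP$, the \emph{blocks}, such that two distinct points lie on exactly one block.
\end{definition}

Two distinct blocks share at most one point, and the blocks through a point $P$ partition $\cP\setminus\{P\}$. Thus $P$ lies on $r=\frac{v-1}{k-1}$ blocks, which together form the \emph{point-pencil} of $P$. The number $r$ is the \emph{replication number}. Our proof uses no other facts about designs.

\subsection{Erd\H{o}s-Ko-Rado theorems}

Erd\H{o}s, Ko and Rado \cite{ekr} determined the maximum size of a family of pairwise intersecting $k$-subsets of a finite set. By analogy, a family of pairwise intersecting blocks of a design is called an \emph{Erd\H{o}s-Ko-Rado set}. Every point-pencil is one, and the question is when all the others are smaller.

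Rands \cite{ran} proved that this is so if $v$ is large compared with $k$, and stated that $r>k^{2}-k+1$ suffices. Proofs of this statement are given in \cite[Theorem 5.1]{db} and \cite[Corollary 5.3.5]{gm}. It fails for $r=k^{2}-k+1$: in the design of points and lines of $\PG(3,q)$, a plane contains as many lines as a point-pencil. De Boeck discovered that the point-pencils are again the only largest sets in a range below this value.

\begin{theorem}[{\cite[Theorem 5.5 and Corollary 5.6]{db}}]\label{deboeck}
  Suppose that a $2-(v,k,1)$ design has $k\geq4$ and $r\geq k^{2}-3k+\frac{3}{4}\sqrt{k}+2$. Then its Erd\H{o}s-Ko-Rado sets have at most $r$ blocks. Unless $r=k^{2}-k+1$ or $(r,k)=(8,4)$, those with $r$ blocks are exactly the point-pencils.
\end{theorem}

Adriaensen, Goryainov, Konstantinova and Kr\v{c}adinac \cite{agkk} give a recent account of the problem, in which this is still the widest general range. They point out that the exception $(8,4)$ can be dropped by inspecting Spence's classification \cite{spe} of the $2-(25,4,1)$ designs. For smaller $r$, other sets of size $r$ do occur, for instance in affine planes and in certain $2-(66,6,1)$ and $2-(120,8,1)$ designs \cite{gk,agkk}.

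The proof in \cite{db} bounds the size of an arbitrary Erd\H{o}s-Ko-Rado set in terms of the number of points it covers, by means of an optimisation lemma, and then estimates that number. The resulting inequalities are checked value by value for $4\leq k\leq13$, and by an analytic argument for $k\geq14$.

Here we look only at sets of exactly $r$ blocks. Every block outside such a set meets exactly $k$ of its members. This fact is known: it is the equality case of the Delsarte-Hoffman clique bound for the block graph, see \cite{del}, \cite[Proposition 1.3.2]{bcn} and \cite[Section 5.3]{gm}. We prove it directly in Lemma \ref{weights}, by a form of the usual variance argument. The simplification comes from applying it at a single point, one that lies on as many blocks of the set as possible but on fewer than $k$ (Lemma \ref{gap}). This replaces all the steps just listed, and leads to Theorem \ref{main}, which contains Theorem \ref{deboeck}.

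From \cite{db} we keep the idea of treating separately the sets that have $k$ blocks through a point. The observation that these cover $k^{2}-k+1$ points is \cite[Lemma 3.6]{db}, and the threshold $k^{2}/2$ for them also arises in \cite{db}, from a longer computation. Sets of size $r$ are studied in Rands' thesis \cite{ranthesis} as well. We have seen only its abstract, so we cannot exclude that some of the counts below appear there.

\section{The counting arguments}

\begin{notation}
  Throughout, $\cD$ is a $2-(v,k,1)$ design and $\cS$ is an Erd\H{o}s-Ko-Rado set in $\cD$. The \emph{degree} $d(P)$ of a point $P$ is the number of blocks of $\cS$ through $P$, and $\cP'$ is the set of points of positive degree. The \emph{weight} of a block $B$ of $\cD$ is
  \[
    w(B)=\sum_{P\in B}d(P)=\sum_{C\in\cS}|B\cap C|\;.
  \]
  For $B\notin\cS$, this is the number of blocks of $\cS$ that meet $B$.
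\end{notation}

\begin{lemma}\label{weights}
  If $|\cS|=r$, then the blocks of $\cS$ have weight $r+k-1$ and all other blocks have weight $k$.
\end{lemma}
\begin{proof}
  A block of $\cS$ meets itself in $k$ points and each of the other $r-1$ blocks of $\cS$ in one point, which gives the first claim.

  Fix a point $P$. The $r$ blocks through $P$ cover every other point once, and the sum of all degrees is $rk$. Hence
  \[
    \sum_{B\ni P}\bigl(w(B)-k\bigr)=r\,d(P)+\bigl(rk-d(P)\bigr)-rk=(r-1)\,d(P)\;.
  \]
  The $d(P)$ blocks of $\cS$ through $P$ contribute $r-1$ each to the left-hand side, so the remaining terms add up to zero. Since $w(B)-k=\sum_{P\in B}(d(P)-1)$, it follows that
  \[
    \sum_{B\notin\cS}\bigl(w(B)-k\bigr)^{2}=\sum_{P\in\cP}\bigl(d(P)-1\bigr)\sum_{B\ni P,\;B\notin\cS}\bigl(w(B)-k\bigr)=0\;.\qedhere
  \]
\end{proof}

\begin{corollary}\label{bound}
  If $r>k$, then $|\cS|\leq r$.
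\end{corollary}
\begin{proof}
  Given $r+1$ pairwise intersecting blocks, apply Lemma \ref{weights} to $r$ of them. The remaining block has weight $r$, so $r=k$.
\end{proof}

\begin{lemma}\label{gap}
  Suppose that $|\cS|=r$ and that $\cS$ is not a point-pencil. Then all degrees are at most $k$, and one of the following holds:
  \begin{itemize}
    \item[(a)] $r=k^{2}-k+1$;
    \item[(b)] $r\leq k^{2}-3k+3$;
    \item[(c)] $r\leq k^{2}/2$ and $|\cP'|=k^{2}-k+1$.
  \end{itemize}
\end{lemma}
\begin{proof}
  No point has degree $r$, so every point lies on a block outside $\cS$. That block has weight $k$ by Lemma \ref{weights}, so all degrees are at most $k$. If every positive degree equals $k$, then the weight of a block of $\cS$ is $r+k-1=k^{2}$, and (a) holds.

  Otherwise, let $t$ be the largest degree that is smaller than $k$, so $1\leq t\leq k-1$, and let $P$ be a point of degree $t$. Let $X$ be the set of points of $\cP'$ that lie on none of the $t$ blocks of $\cS$ through $P$. The other $r-t$ blocks through $P$ partition $X$. Each of them has weight $k$, so the degrees of its points in $X$ add up to $k-t$. In particular, a point of $X$ has degree at most $k-t<k$, and therefore at most $t$ by the choice of $t$. With $m=\min\{t,k-t\}$, we have shown that
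  \begin{equation}\label{key}
    \sum_{Q\in X}d(Q)=(r-t)(k-t)\qquad\text{and}\qquad d(Q)\leq m\quad\text{for all }Q\in X\;.
  \end{equation}

  \emph{Suppose that no point has degree $k$.} Then all degrees are at most $t$. Take a block $B\in\cS$ not through $P$. It meets the blocks of $\cS$ through $P$ in $t$ distinct points, and its other $k-t$ points belong to $X$. So
  \[
    r+k-1=w(B)\leq t^{2}+(k-t)^{2}=k^{2}-2t(k-t)\leq k^{2}-2(k-1)\;,
  \]
  which is (b).

  \emph{Suppose that some point $N$ has degree $k$.} A block through $N$ outside $\cS$ has weight $k$, so it contains no other point of $\cP'$. Thus $\cP'$ is the union of the $k$ blocks of $\cS$ through $N$, and $|\cP'|=1+k(k-1)$. The blocks of $\cS$ through $P$ cover $1+t(k-1)$ of these points, so $|X|=(k-t)(k-1)$. Now \eqref{key} gives $r-t\leq(k-1)m$. As $t+m\leq k$ and $m\leq k/2$, we obtain
  \[
    r\leq(t+m)+(k-2)m\leq k+(k-2)\frac{k}{2}=\frac{k^{2}}{2}\;,
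  \]
  and (c) holds.
\end{proof}

\section{Classification results for $k\geq4$}

For $k\geq4$ we have $\frac{3}{4}\sqrt{k}>1$. Since $r$ is an integer, the hypothesis of Theorem \ref{deboeck} implies $r\geq k^{2}-3k+4$. The following theorem therefore contains Theorem \ref{deboeck}. Its lower bound on $r$ admits additional integers for every $k\geq8$.

\begin{theorem}\label{main}
  Suppose that $\cD$ has $k\geq4$ and $r\geq k^{2}-3k+4$. Then every Erd\H{o}s-Ko-Rado set $\cS$ in $\cD$ has at most $r$ blocks. Unless $r=k^{2}-k+1$, those with $r$ blocks are exactly the point-pencils.
\end{theorem}
\begin{proof}
  We have $r-k\geq(k-2)^{2}>0$, so $|\cS|\leq r$ by Corollary \ref{bound}, and the point-pencils attain this bound. Suppose that $r\neq k^{2}-k+1$, that $|\cS|=r$ and that $\cS$ is not a point-pencil. Only case (c) of Lemma \ref{gap} is possible, so
  \[
    0\geq r-\frac{k^{2}}{2}\geq k^{2}-3k+4-\frac{k^{2}}{2}=\frac{(k-2)(k-4)}{2}\;.
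  \]
  This forces $(r,k)=(8,4)$, and at this point Theorem \ref{deboeck} is proved.

  It remains to exclude $(r,k)=(8,4)$. Here $|\cP'|=13$, all degrees are at most $4$, and the blocks outside $\cS$ have weight $4$. A point of degree $3$ would lie on five blocks outside $\cS$, each containing another point of $\cP'$, giving $|\cP'|\geq1+3\cdot3+5>13$. So no point has degree $3$. A point of degree $1$ would then lie on seven blocks outside $\cS$, each containing at least two other points of $\cP'$, again giving $|\cP'|>13$. Hence all degrees are even. But a block of $\cS$ has weight $r+k-1=11$, a contradiction.
\end{proof}

\begin{remark}
  If $k\geq4$ and $r=k^{2}-k+1$, then (b) and (c) fail. The proof of Lemma \ref{gap} then shows that, for a set $\cS$ of size $r$ other than a point-pencil, every point of $\cP'$ has degree $k$. Hence $|\cP'|=r$, and no block outside $\cS$ contains two points of $\cP'$. So $(\cP',\cS)$ is a $2-(k^{2}-k+1,k,1)$ design, that is, a projective plane. This recovers \cite[Exercise 5.7]{gm} for these $k$.
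\end{remark}

\section{Steiner triple systems and unitals}

We end with two special classes. Both statements are known from \cite[Theorems 4.4 and 6.4]{db}.

\begin{corollary}
  The largest Erd\H{o}s-Ko-Rado sets are exactly the point-pencils in every $2-(v,3,1)$ design with $v\geq13$ and $v\neq15$, and in every unital of order $q\geq3$, that is, every $2-(q^{3}+1,q+1,1)$ design with $q\geq3$.
\end{corollary}
\begin{proof}
  In the first case $k=3$, $r\geq6$ and $r\neq7$, so Corollary \ref{bound} applies and none of the alternatives of Lemma \ref{gap} holds. In the second case $k^{2}-3k+4=q^{2}-q+2\leq q^{2}=r<k^{2}-k+1$, so Theorem \ref{main} applies.
\end{proof}

\begin{remark}
  For unitals, \cite[Theorem 6.4]{db} also gives a quantitative bound on the size of the second-largest maximal Erd\H{o}s-Ko-Rado sets. That separate result concerns sets of fewer than $r$ blocks, and we do not reprove it.
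\end{remark}

\begin{thebibliography}{10}

\bibitem{agkk}
S.~Adriaensen, S.~Goryainov, E.~V. Konstantinova and V.~Kr\v{c}adinac.
Erd\H{o}s-Ko-Rado properties of Steiner 2-designs.
arXiv:2609.26607, 2026.

\bibitem{bcn}
A.~E. Brouwer, A.~M. Cohen and A.~Neumaier.
\emph{Distance-Regular Graphs}.
Springer, 1989.

\bibitem{db}
M.~De~Boeck.
The largest Erd\H{o}s-Ko-Rado sets in $2-(v,k,1)$ designs.
\emph{Des. Codes Cryptogr.}, 75(3):465--481, 2015. arXiv:1601.00441.

\bibitem{del}
P.~Delsarte.
An algebraic approach to the association schemes of coding theory.
\emph{Philips Res. Rep. Suppl.}, 10, 1973.

\bibitem{ekr}
P.~Erd\H{o}s, C.~Ko and R.~Rado.
Intersection theorems for systems of finite sets.
\emph{Quart. J. Math. Oxford Ser. (2)}, 12:313--320, 1961.

\bibitem{gm}
C.~Godsil and K.~Meagher.
\emph{Erd\H{o}s-Ko-Rado Theorems: Algebraic Approaches}.
Cambridge University Press, 2015.

\bibitem{gk}
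S.~Goryainov and E.~V. Konstantinova.
Non-canonical maximum cliques without a design structure in the block graphs of 2-designs.
\emph{Des. Codes Cryptogr.}, 92(11):3665--3675, 2024.

\bibitem{ran}
B.~M.~I. Rands.
An extension of the Erd\H{o}s, Ko, Rado theorem to $t$-designs.
\emph{J. Combin. Theory Ser. A}, 32:391--395, 1982.

\bibitem{ranthesis}
B.~M.~I. Rands.
\emph{Maximal Cliques in Graphs Associated with Combinatorial Systems}.
PhD thesis, California Institute of Technology, 1982.

\bibitem{spe}
E.~Spence.
The complete classification of Steiner systems $S(2,4,25)$.
\emph{J. Combin. Des.}, 4:295--300, 1996.

\end{thebibliography}

\end{document}
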